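# Optimal charging of a nuclear isomer quantum battery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nuclear isomers hold keV to MeV energies for long times, which makes them attractive cells for quantum batteries (QBs). However, the weak radiative coupling that protects an isomer also obstructs its charging. Here we determine how fast, and with how few photons, x-ray lasers can charge a nuclear isomer quantum battery (NIQB). In two-level and ladder cells the half-life limits the coupling, and previously used Rabi frequencies exceed this limit by factors of $10^5$–$10^7$. Paths through higher levels remove the limit. For any level scheme, including magnetic sublevels and spontaneous decay, we bound the power in terms of a shortest path. Explicit pulses reach the bound within a factor $\pi$ when decay during charging is slow. With the adopted nuclear widths and the intensity originally proposed for $^{113}$Cd, they charge its 14-year isomer at 7.9 W, which is $2\times10^7$ times the limit for direct driving. They also store 2.3 MeV in $^{90}$Zr at 126 W. In both cases more than 99.6% of the energy is extractable. Finally, complete charging through a level with branching ratio $b\ll1$ costs asymptotically $4/[b\ln(1/b)]$ photons when feedback is allowed. This beats optical pumping by an unbounded factor and is optimal.

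---

*Introduction*—Storing more energy per cell, for longer, is a central goal of energy technology. Quantum batteries (QBs) pursue this goal with individual quantum systems [1,2]. Cells made from atoms or molecules hold only electronvolts, and usually lose them quickly. Nuclear isomers offer far larger energies and far longer lifetimes [3].

X-ray free-electron lasers (XFELs) acting on relativistic nuclei provide a route to coherent control of such levels [4–6]. On this basis Gao and Dou introduced the nuclear isomer quantum battery (NIQB) [7]. They simulated $\pi$ pulses and stimulated Raman adiabatic passage (STIRAP) in two- and three-level nuclei, and reported stored energies up to 315 keV and powers up to 1.85 W. Later proposals use collective absorption on the 14.4 keV line of $^{57}$Fe [8] or an electron bridge in $^{229}$Th [9]. These concern much smaller energies per cell.

Optimal three-level transfer is understood without decay [10] and when the decayed population is lost [11]. When it is recycled, optical pumping is known to be optimal for fast, symmetric decay [12]. An NIQB differs from these systems because its levels are degenerate and its branching ratios are often very unequal. Moreover, the same matrix elements govern both charging and self-discharge. Two questions follow. Can a long-lived isomer be charged at high power? What are the best possible power and photon cost?

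In this Letter, we answer both questions analytically. We first show that direct driving cannot charge long-lived isomers at the powers reported in Ref. [7]. We then give multilevel protocols that exceed those powers and are optimal within a factor $\pi$. We also find the asymptotically exact photon cost, and show that full extraction does not require a pure state. Proofs are in the End Matter.

*Model*—We consider a nucleus with $n$ levels $j=1,\dots,n$, described in its rest frame by

$$H(t)=H_0+H_1(t),\qquad H_0=\sum_j\varepsilon_j\Pi_j,\qquad 0=\varepsilon_1<\dots<\varepsilon_n .\tag{1}$$

Here $\Pi_j$ projects on the sublevels $|j,m\rangle$ of a level with spin $J_j$ and total decay rate $\Gamma_j$. The isomer is level $M$, and the battery starts in level 1.

The lasers propagate along the beam axis. Each addresses one pair of levels $j<k$, with helicity $\mu=\pm1$ and intensity $I_{jk\mu}(t)$. It couples every sublevel $u=(j,m)$ to $v=(k,m+\mu)$. In the interaction picture and the rotating-wave approximation,

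$$H_{\rm int}=\frac\hbar2\sum_{u,v}\Omega_{uv}(t)|v\rangle\langle u|+{\rm H.c.},\qquad |\Omega_{uv}|=a_{uv}\sqrt{I_{jk\mu}(t)} .\tag{2}$$

Envelopes and phases are arbitrary, so detunings and chirps are included. For a transition of multipolarity $\ell$, frequency $\omega$, wavelength $\lambda$ and radiative rate $\Gamma^\gamma_{jk}$,

$$a_{uv}^2=(2\ell+1)\,C_{uv}^2\,\frac{\lambda^2\,\Gamma^\gamma_{jk}}{2\pi\hbar\omega},\qquad C_{uv}=\langle J_j\,m;\ell\,\mu|J_k\,m+\mu\rangle .\tag{3}$$

The state obeys

$$\dot\rho=\frac1{i\hbar}[H_{\rm int},\rho]+\sum_\alpha L_\alpha\rho L_\alpha^\dagger-\frac12\{G,\rho\},\qquad G=\sum_\alpha L_\alpha^\dagger L_\alpha=\sum_j\Gamma_j\Pi_j .\tag{4}$$

Each $L_\alpha$ takes one level to one lower level, by photon emission or internal conversion.

Only the isomer retains energy after the pulses. With $p={\rm Tr}[\Pi_M\rho(T)]$ at the charging time $T$, the stored energy and average charging power are

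$$E=\varepsilon_Mp,\qquad P=E/T .\tag{5}$$

When discussing power, we limit the total intensity by $\sum I_{jk\mu}(t)\le I$.

*Two-level NIQB*—Suppose the isomer is the highest level and is driven from one lower level. This covers the two-level and ladder cells of Ref. [7]. The radiative rate of that transition cannot exceed $\ln2/\tau$, where $\tau$ is the isomer half-life. For any polarization and multipole mixture, the matrix of Rabi frequencies therefore satisfies

$$\|\Omega\|^2\le\Omega_{\max}^2=(2J_M+1)\frac{\lambda^2\ln2}{2\pi\hbar\omega}\,\frac I\tau .\tag{6}$$

Consequently, every pulse shape obeys

$$p\le(\Omega_{\max}T/2)^2,\qquad P\le\varepsilon_M\Omega_{\max}/2\ \propto\ \sqrt{I/\tau}.\tag{7}$$

For $^{113}$Cd, the pulse of Ref. [7] has a rest-frame peak intensity $I_*=1.97\times10^{28}$ W/cm². Equation (6) gives $\Omega_{\max}=1.8\times10^7$ s⁻¹, whereas $2.66\times10^{14}$ s⁻¹ was used. The power is thus at most $3.7\times10^{-7}$ W, compared with the reported 0.73 W. The other five main two-level and ladder examples of that work have similar discrepancies (Table S2). At the stated intensities and durations, none reaches $p=10^{-5}$.

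*Multilevel NIQB*—Levels above the isomer escape Eq. (6), because a strong transition from such a level does not shorten the isomer lifetime. The use of intermediate levels is familiar from isomer triggering [3] and from the study of thermal pathways in stars [13,14]. We now determine how much they can achieve under coherent control.

Form a graph whose vertices are the sublevels, and give each edge the length $1/a_{uv}$. Let $d$ be the shortest distance from the ground level to the isomer, and let $\Gamma_{\max}=\max_j\Gamma_j$. Every protocol, for any initial polarization, satisfies

$$P\le\varepsilon_M\left(\frac{\sqrt I}{d}+\Gamma_{\max}\right).\tag{8}$$

The proof adapts the transport argument behind speed limits on graphs [15,16] to a shared intensity budget.

To approach the bound, start in the first sublevel of a shortest path. Apply one square $\pi$ pulse of intensity $I$ to each edge in turn. Then

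$$T=\frac{\pi d}{\sqrt I},\qquad p\ge1-\delta,\qquad \delta=\int_0^T\hat\Gamma(t)\,dt\le\Gamma_{\max}T,\tag{9}$$

where $\hat\Gamma(t)$ is the larger decay rate of the two levels being driven. With $\xi=\Gamma_{\max}d/\sqrt I$, the optimal power therefore satisfies

$$\frac{1-\pi\xi}{\pi}\le\frac{P_{\rm opt}\,d}{\varepsilon_M\sqrt I}\le1+\xi .\tag{10}$$

For $\xi\ll1$, no protocol improves on these pulses by more than a factor of about $\pi$. This includes STIRAP, shortcuts to adiabaticity and machine-designed pulses. The isomer half-life no longer limits the power.

We illustrate the result with two nuclei. Level energies are in keV:

$$^{113}{\rm Cd}:\quad \tfrac12^+(0)\xrightarrow{E2}\tfrac52^+(316)\xrightarrow{E1}\tfrac72^-(522)\xrightarrow{E2}\tfrac{11}2^-(264),$$

$$^{90}{\rm Zr}:\quad 0^+(0)\xrightarrow{E2}2^+(2186)\xrightarrow{E1}3^-(2748)\xrightarrow{E2}5^-(2319).$$

Each path replaces one $E5$ transition by three low multipoles and ends with stimulated emission. Table I gives the results at intensity $I_*$, using the widths adopted in the Supplemental Material (SM).

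The $^{113}$Cd isomer is charged $2\times10^7$ times more powerfully than any direct drive permits, and at ten times the value reported in Ref. [7]. The $^{90}$Zr cell stores 7.4 times the largest energy considered there. Its spinless ground state needs no polarization.

**Table I.** Performance at $I=I_*$. The upper bound, Eq. (8), refers to the scheme formed by the listed transitions. The extraction ratio $R$ is defined below.

| Cell | $\varepsilon_M$ (keV) | $\tau$ | $T$ (fs) | $1-p$ | $P$ (W) | Bound (W) | $R$ |
|---|---|---|---|---|---|---|---|
| $^{113}$Cd, polarized | 263.5 | 14.1 y | 5.3 | $<7\times10^{-6}$ | 7.9 | 25 | $>0.9999$ |
| $^{113}$Cd, unpolarized | 263.5 | 14.1 y | 17.2 | $<4\times10^{-5}$ | 2.4 | 25 | $>0.9999$ |
| $^{90}$Zr | 2319.0 | 0.81 s | 2.9 | $<3\times10^{-3}$ | 126 | 402 | $>0.996$ |

*The photon cost*—If time is unrestricted, the relevant resource is the number of photons. Let $\Omega_{jk}$ be the matrix of Rabi frequencies between levels $j$ and $k$, and define

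$$\dot N=\sum_{j<k}\|\Omega_{jk}(t)\|^2/\Gamma^\gamma_{jk}.\tag{11}$$

For a single pair of sublevels, $N$ counts the photons crossing the resonant area $(2\ell+1)C_{uv}^2\lambda^2/2\pi$.

We now treat the isomer as stable, so that it couples only to higher levels. Let $b=\max_k\Gamma^\gamma_{Mk}/\Gamma_k$ be the largest radiative branching ratio into it. Let $\beta$ be the corresponding maximum with internal conversion included. We allow the fields to depend on previously detected decay products, and $N$ then denotes the mean cost.

For every level scheme, every such protocol and every $\eta>0$,

$$p\le\left[\frac{bA}{4}+(n-1)^2(\eta A+\beta)\right]N,\qquad A=\ln(e+1/\eta).\tag{12}$$

Coherent addition of amplitudes might suggest a cost of order $b^{-1/2}$. Equation (12) excludes this for a fixed number of levels and $\beta=O(b)$. A similar loss of quadratic speedup occurs in quantum search with a faulty oracle [17].

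A logarithmic gain nevertheless survives. Consider a $\Lambda$ system with radiative branching ratios $1-b$ and $b$. We hold the Stokes field constant and shape the pump so that the probability of no decay falls as $1/t$. Every detected decay to the ground state restarts the pulse. For any $\kappa\ge1$, this protocol charges the battery with $p\to1$ at mean cost

$$N\le\frac4{b\kappa}+\frac{75\,e^\kappa}{1-b}.\tag{13}$$

Choose $e^\kappa=1/[b\ln^2(1/b)]$ here and $\eta=b/\ln(1/b)$ in Eq. (12). The two bounds then meet, and the least cost of reaching population $p$ is

$$N_{\min}=\frac{[4+o(1)]\,p}{b\ln(1/b)},\qquad b\to0 .\tag{14}$$

Weak optical pumping costs $\ln[1/(1-p)]/[b(1-b)]$. Even when stopped on detection of success, it costs $p/[b(1-b)]$. The saving is therefore unbounded, although it grows slowly. At $b=10^{-6}$ and $\kappa=7$, Eq. (13) gives $N<6.6\times10^5$, against $10^6$ for optical pumping stopped on success.

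*The extractable work*—The ergotropy $W$ is the largest energy that a unitary operation can remove [18]. We use the ratio $R=W/{\rm Tr}[H_0\rho(T)]$.

An unpolarized nucleus has several initial sublevels with different couplings, so one $\pi$ pulse cannot transfer them all. Composite pulses [19] solve this problem. For two couplings $a_-\le a_+\le5a_-$, apply three pulses with phases $(0,\phi,0)$, each of duration $t_0$, where

$$t_0=\frac{2\pi}{(a_++a_-)\sqrt I},\qquad \cos\frac\phi2=\left[2\sin\frac{\pi a_-}{a_++a_-}\right]^{-1}.\tag{15}$$

Without decay, both transfers are exact. In $^{113}$Cd this sequence is needed only for the first two steps, because the two couplings of the last step coincide. This gives the second row of Table I. For higher ground-state spins with nonzero couplings, the Chebyshev sequences of Ref. [20] make the transfer error exponentially small in the number of pulses.

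For all protocols in Table I,

$$R\ge1-\frac{\delta\,\varepsilon_{\rm top}}{(1-\delta)\,\varepsilon_M},\tag{16}$$

where $\varepsilon_{\rm top}$ is the highest energy on the path and $\delta=\int\hat\Gamma\,dt$. The unitary that extracts this work is the charging sequence run backwards with all phases shifted by $\pi$. Unpolarized $^{113}$Cd ends with purity close to $1/2$, yet $R>0.9999$. Its entropy fits into the degenerate ground level at no energy cost.

*Discussions and Conclusions*—Our bounds concern independent nuclei and do not cover the collective scheme of Ref. [8], which operates at much lower intensity. As in Ref. [7], we assume fully coherent pulses, a monoenergetic beam and intensities beyond present XFELs. The examples require a relative Doppler spread well below $2\times10^{-6}$. Since $P\propto\sqrt I$, powers should be compared at equal intensity.

The numbers in Table I depend on the adopted widths, whereas Eqs. (6)–(16) hold for any widths. Additional transitions can only shorten $d$. The protocol of Eq. (13) assumes ideal detection and feedback on a single nucleus. Whether its logarithmic gain can be obtained without feedback remains open, as does the best constant in Eq. (10).

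In summary, the half-life limits the power of directly driven NIQBs, and multilevel paths overcome this limit. Their power is set by a shortest path within a factor $\pi$, their energy is almost fully extractable, and the minimal photon cost of a weak branch follows Eq. (14). Selecting a fast NIQB thus reduces to a shortest-path search in nuclear data.

---

## End Matter

*Derivation of Eqs. (3), (6) and (7)*—Consider a plane wave of helicity $\mu$ and photon flux density $\Phi=I/\hbar\omega$. It sends $F=(2\ell+1)\lambda^2\Phi/8\pi$ photons per unit time into the incoming multipole mode $(\ell,\mu)$ of each parity. A transition that emits into this mode at rate $\Gamma'$ is driven with $|\Omega|^2=4\Gamma'F$ [21]. The Wigner–Eckart theorem gives $\Gamma'=\Gamma^\gamma_{jk}C_{uv}^2$, which yields Eq. (3).

For mixed multipoles the amplitudes add. The Clebsch–Gordan coefficients satisfy

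$$\sum_{m,m'}\langle J_jm;\ell\mu|J_km'\rangle\langle J_jm;\ell'\mu'|J_km'\rangle=\frac{2J_k+1}{2\ell+1}\,\delta_{\ell\ell'}\delta_{\mu\mu'} .$$

All cross terms therefore cancel in the sum over sublevels, and

$$\sum_{u,v}|\Omega_{uv}|^2=(2J_k+1)\frac{\lambda^2\Gamma^\gamma_{jk}}{2\pi\hbar\omega}\sum_\mu I_{jk\mu}.\tag{A1}$$

The left side is at least $\|\Omega\|^2$, which proves Eq. (6).

If the isomer is the highest level, decay cannot feed it. The Cauchy–Schwarz inequality gives $\dot p\le\|\Omega\|\sqrt{p(1-p)}$, so $\sqrt p\le\Omega_{\max}T/2$. Together with $p\le\sqrt p$, this proves Eq. (7).

*Proof of Eq. (8)*—Let $f_u$ be the smaller of $d$ and the distance from $u$ to the isomer, and put $f=\sum_uf_u|u\rangle\langle u|$. Initially $\langle f\rangle=d$, and finally $\langle f\rangle\le(1-p)d$. On every edge, $|f_u-f_v|\le1/a_{uv}$.

The drive contributes $\sum_{u,v}(f_v-f_u)\,{\rm Im}(\Omega_{uv}\rho_{uv})$ to $d\langle f\rangle/dt$. For fixed $j,k,\mu$, the coupled pairs are disjoint. Hence $\sum_m|\rho_{uv}|\le\sqrt{p_jp_k}$, where $p_j={\rm Tr}[\Pi_j\rho]$. The modulus of the drive term is at most

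$$\sum_{j<k,\,\mu}\sqrt{I_{jk\mu}\,p_jp_k}\le\sqrt I\,\Big(2\sum_{j<k}p_jp_k\Big)^{1/2}\le\sqrt I .\tag{A2}$$

Since $0\le f\le d$ and $[f,G]=0$, the dissipator contributes at least $-{\rm Tr}[fG\rho]\ge-\Gamma_{\max}d$. Integration gives $pd\le T(\sqrt I+\Gamma_{\max}d)$, which is Eq. (8).

*Proof of Eqs. (9) and (16)*—Let $U$ be the propagator without decay, and let $V$ be the contraction generated by $H_{\rm int}-i\hbar G/2$. For an admissible initial vector $\psi$, the state $U(t)\psi$ lies in the two levels being driven. At time $T$ it lies in the isomer. Duhamel's formula gives

$$\|V(T)\psi-U(T)\psi\|\le\frac12\int_0^T\|GU(t)\psi\|\,dt\le\frac\delta2 .\tag{A3}$$

For $\delta<1$ it follows that $|\langle U\psi|V\psi\rangle|^2\ge1-\delta$. The jump terms in Eq. (4) are positive, so $\rho(T)\ge V\rho(0)V^\dagger$. Averaging over the initial mixture gives

$$p\ge1-\delta,\qquad {\rm Tr}[\Pi_1U^\dagger\rho(T)U]\ge1-\delta .$$

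No level above $\varepsilon_{\rm top}$ is populated. Applying $U^\dagger$ therefore leaves at most the energy $\delta\varepsilon_{\rm top}$, while ${\rm Tr}[H_0\rho(T)]\ge(1-\delta)\varepsilon_M$. This proves Eq. (16).

*Proof of Eq. (12)*—We resolve all decays into quantum trajectories [22]. A controller with an incomplete record is a special case, and by linearity we may start from a pure state. For the normalized conditional state $\psi$, put

$$x=\langle\Pi_M\rangle,\qquad r=\langle G\rangle .$$

Write $\dot N_{jk}$ for the terms of Eq. (11). Between jumps $\dot x=D+rx$, where the drive term satisfies

$$|D|\le\sqrt x\sum_k\sqrt{b\Gamma_k\dot N_{Mk}}\,\|\Pi_k\psi\|\le\sqrt{x\,b\dot N r}.\tag{A4}$$

Jumps occur at total rate $r$. They set $x$ to 0 or to 1, the latter at a rate of at most $\beta r$.

Introduce

$$g(x)=\frac{Ax}{w},\qquad w=\ln(e+x/\eta),\qquad y=\frac{x}{e\eta+x}.$$

Then $g(0)=0$, $g(1)=1$ and $g(x)\ge x$ on $[0,1]$. Differentiation gives

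$$0<g'=\frac Aw\Big(1-\frac yw\Big)\le\frac Aw,\qquad g-xg'=\frac{Axy}{w^2}.$$

We also have $x(1-y)=e\eta y$ and $y=1-e^{1-w}\le w-1\le w^2/4$. Therefore

$$xg'^2\le\frac{A^2x}{w^2}=A(g-xg')+\frac{A^2e\eta y}{w^2}\le A\,(g-xg'+\eta A).\tag{A5}$$

The expected rate of change of $g(x)$ is at most

$$g'\sqrt{x\,b\dot Nr}-r(g-xg')+\beta r\le\frac{Ab}4\dot N+(\eta A+\beta)\,r .\tag{A6}$$

The last step uses Eq. (A5) and $\sqrt{XY}\le X/4+Y$, with $X=Ab\dot N$ and $Y=r(g-xg'+\eta A)$. Integrating and averaging gives

$$p\le\frac{AbN}{4}+(\eta A+\beta)K,$$

where $K$ is the mean number of jumps.

To bound $K$, take $h=\sum_j(j-1)\Pi_j$. Every decay lowers the level index by at least one. The drive raises $\langle h\rangle$ at a rate of at most

$$(n-1)\sum_{j<k}\sqrt{\dot N_{jk}\Gamma^\gamma_{jk}}\,\|\Pi_k\psi\|\le(n-1)\sqrt{\dot Nr}.$$

Since $\langle h\rangle$ starts at zero and stays nonnegative, $0\le(n-1)\sqrt{NK}-K$. Thus $K\le(n-1)^2N$, and Eq. (12) follows.

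*Proof of Eq. (13)*—Set the decay rate of the intermediate level to one. Let $c_1,c_2,c_3$ be the no-jump amplitudes of the ground state, intermediate level and isomer. For resonant pump and Stokes fields with suitable phases,

$$2\dot c_1=-\Omega_pc_2,\qquad 2\dot c_2=\Omega_pc_1-\Omega_sc_3-c_2,\qquad 2\dot c_3=\Omega_sc_2 .\tag{A7}$$

The cost rate is $\dot N=\Omega_p^2/(1-b)+\Omega_s^2/b$. A decay to the ground state starts a new attempt, and a decay to the isomer ends the protocol. Each attempt has three stages.

(i) Apply $\Omega_p=1$ and $\Omega_s=0$. The angle $\vartheta=\arctan(c_2/c_1)$ obeys $\dot\vartheta=\frac12-\frac14\sin2\vartheta\ge\frac14$. Stop at $\vartheta=\pi/6$, which takes a time of at most $2\pi/3$. The decay rate is at most $1/4$ throughout, so the stage is survived with probability $s\ge e^{-\pi/6}$.

(ii) Reset the clock and normalize the state. Put $S=(1+t/4)^{-1}$ and $z=-\ln S$, and continue until $z=\kappa$. Choose the constant Stokes field $\Omega_s=e^{-\kappa/2}/(2\kappa)$ and define

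$$c_2=\frac S2,\qquad c_3=\Omega_sz,\qquad c_1=\sqrt{S-c_2^2-c_3^2},\qquad \Omega_p=\frac{S/2-S^2/4+\Omega_s^2z}{c_1}.\tag{A8}$$

The initial values agree with the end of stage (i). The last two equations of (A7) hold by substitution, and the first follows from $\dot S=-c_2^2$.

For $0\le z\le\kappa$ and $\kappa\ge1$, each of $c_2^2$, $c_3^2$ and $\Omega_s^2z$ is at most $S/4$. Hence $c_1^2\ge S/2$ and $\Omega_p^2\le9S/8$. The fields act only while no decay has occurred, which has probability $S$. The mean costs of this stage are therefore

$$\frac1b\int S\,\Omega_s^2\,dt=\frac{4\kappa\Omega_s^2}{b},\qquad \frac1{1-b}\int S\,\Omega_p^2\,dt\le\frac9{2(1-b)} .\tag{A9}$$

(iii) Apply $\Omega_p=1$ and $\Omega_s=0$ until $c_1=0$. This takes a time of at most $2\pi$. Then switch off the pump and wait. The amplitude $c_2$ decays while $c_3$ stays fixed, so the state conditioned on no decay tends to the isomer.

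An attempt succeeds with probability at least $s\Omega_s^2\kappa^2=se^{-\kappa}/4$. Attempts are independent, so the mean total cost is the mean cost per attempt divided by the success probability:

$$N\le\frac4{b\kappa}+\frac{4e^\kappa}{1-b}\left(\frac{8\pi}{3s}+\frac92\right)\le\frac4{b\kappa}+\frac{75e^\kappa}{1-b}.\tag{A10}$$

For a target $p<1$, run the protocol with probability slightly above $p$ and stop it at a sufficiently late time. This gives the upper bound in Eq. (14).

*Proof of Eq. (15)*—A pulse of area $\theta$ and phase $\phi$ acts as $\cos(\theta/2)-i\sin(\theta/2)(\sigma_x\cos\phi+\sigma_y\sin\phi)$. Multiplying three pulses with phases $(0,\phi,0)$ gives the survival amplitude

$$\cos\frac\theta2\left[1-4\sin^2\frac\theta2\,\cos^2\frac\phi2\right].\tag{A11}$$

The two areas $\theta_\pm=a_\pm\sqrt I\,t_0$ sum to $2\pi$, so they have the same $\sin(\theta/2)$. This value is at least $1/2$ when $a_+\le5a_-$. The phase in Eq. (15) therefore exists and makes the bracket vanish for both.

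---

## Supplemental Material

### I. The parameters for nuclei

With $\hbar\omega$ in keV, $\Gamma^\gamma$ in s⁻¹ and $a$ in s⁻¹(W/cm²)$^{-1/2}$, Eq. (3) reads

$$a^2=15.27\,(2\ell+1)\,C^2\,\Gamma^\gamma/(\hbar\omega)^3 .$$

Energies, spins and isomer half-lives follow Refs. [23,24]. So do the half-lives of 88 fs for $^{90}$Zr($2^+$), 10.8 ns for $^{113}$Cd($5/2^+$) and 0.322 ns for $^{113}$Cd($7/2^-$).

The remaining inputs are rounded values recalled from the same evaluations. We could not recheck them, and they should be treated as assumptions:

- a half-life of 15 ps for $^{90}$Zr($3^-$);
- photon branching fractions of 94% and 0.5% for the 562 and 429 keV lines of $^{90}$Zr;
- photon branching fractions of 73%, about 1% and 93% for the 316, 206 and 259 keV lines of $^{113}$Cd.

The charging time scales as the inverse square root of the widths. Even a hundredfold overestimate of every width would lower the powers only about tenfold.

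**Table S1.** Steps between sublevels $J^\pi(m)$, with $\pi$-pulse durations $t_\pi$ at $I_*$. Brackets refer to the $^{113}$Cd path that starts at $m=-1/2$.

| Nucleus | Step | $\hbar\omega$ (keV) | $\Gamma^\gamma$ (s⁻¹) | $C^2$ | $a$ | $t_\pi$ (fs) |
|---|---|---|---|---|---|---|
| $^{90}$Zr | $0^+(0)\to2^+(1)$ | 2186.3 | $7.9\times10^{12}$ | 1 | 240 | 0.093 |
| | $2^+(1)\to3^-(2)$ | 561.6 | $4.3\times10^{10}$ | 2/3 | 86.1 | 0.260 |
| | $3^-(2)\to5^-(3)$ | 428.9 | $2.3\times10^{8}$ | 56/165 | 8.69 | 2.575 |
| $^{113}$Cd | $\frac12^+(\frac12)\to\frac52^+(\frac32)$ | 316.2 | $4.7\times10^{7}$ | 4/5 [2/5] | 9.53 [6.74] | 2.349 |
| | $\frac52^+(\frac32)\to\frac72^-(\frac52)$ | 206.1 | $2.0\times10^{7}$ | 5/7 [10/21] | 8.65 [7.06] | 2.589 |
| | $\frac72^-(\frac52)\to\frac{11}2^-(\frac72)$ | 258.7 | $2.0\times10^{9}$ | 56/165 [56/165] | 54.7 [54.7] | 0.409 |

The total decay rates entering $\delta$ are $7.9\times10^{12}$ and $4.6\times10^{10}$ s⁻¹ for $^{90}$Zr, and $6.4\times10^7$ and $2.2\times10^9$ s⁻¹ for $^{113}$Cd.

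Every path in these schemes crosses all three transitions. The listed sublevels give the largest couplings reachable without recrossing, and recrossing adds more length than it saves. Thus $d=0.131$ for $^{90}$Zr and $d=0.239$ for $^{113}$Cd, in units of $1/a$.

If the first step uses 12.4 keV photons, the Doppler factors $\gamma(1+v/c)$ are 176 for $^{90}$Zr and 25.5 for $^{113}$Cd. The laboratory intensities are then $6.3\times10^{23}$ and $3.0\times10^{25}$ W/cm². The laboratory $\pi$-pulse durations lie between 10 and 460 fs.

### II. Limits for two-level and ladder NIQBs

Table S2 evaluates Eq. (6) with the parameters of Ref. [7]. Laboratory intensities are converted to the rest frame with the square of the Doppler factor. For the ladder cells, the entries refer to the Stokes transition.

The total evolution times in Ref. [7] are at most 0.3 ps for these cells, so Eq. (7) gives $p<10^{-5}$ in every row. As a check of conventions, Eq. (3) reproduces the $E1$ pump coupling of $^{154}$Gd in that work within 20%.

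**Table S2.** Largest allowed Rabi frequencies and the values used in Ref. [7].

| Nucleus | $\hbar\omega$ (keV) | $J_M$ | $\tau$ | $I$ (W/cm²) | $\Omega_{\max}$ (s⁻¹) | Ref. [7] (s⁻¹) |
|---|---|---|---|---|---|---|
| $^{193}$Ir | 80.24 | 11/2 | 10.53 d | $1.0\times10^{27}$ | $5.2\times10^{8}$ | $8.10\times10^{13}$ |
| $^{117}$Sn | 314.58 | 11/2 | 14 d | $6.8\times10^{27}$ | $1.5\times10^{8}$ | $3.18\times10^{14}$ |
| $^{113}$Cd | 263.54 | 11/2 | 14.1 y | $2.0\times10^{28}$ | $1.8\times10^{7}$ | $2.66\times10^{14}$ |
| $^{129}$Xe | 196.56 | 11/2 | 8.88 d | $3.2\times10^{28}$ | $8.4\times10^{8}$ | $3.57\times10^{15}$ |
| $^{108}$Ag | 30.33 | 6 | 438 y | $1.0\times10^{29}$ | $1.9\times10^{8}$ | $1.13\times10^{15}$ |
| $^{186}$Re | 48.84 | 8 | $2\times10^5$ y | $3.5\times10^{35}$ | $9.3\times10^{9}$ | $5.68\times10^{15}$ |

---

## References

[1] R. Alicki and M. Fannes, Phys. Rev. E **87**, 042123 (2013).

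[2] F. Campaioli, S. Gherardini, J. Q. Quach, M. Polini, and G. M. Andolina, Rev. Mod. Phys. **96**, 031001 (2024).

[3] P. Walker and G. Dracoulis, Nature **399**, 35 (1999).

[4] T. J. Bürvenich, J. Evers, and C. H. Keitel, Phys. Rev. Lett. **96**, 142501 (2006).

[5] A. Pálffy, J. Evers, and C. H. Keitel, Phys. Rev. C **77**, 044602 (2008).

[6] W.-T. Liao, A. Pálffy, and C. H. Keitel, Phys. Lett. B **705**, 134 (2011).

[7] Y.-B. Gao and F.-Q. Dou, arXiv:2605.24935.

[8] P. K. Dahal, K. Hymas, J. Muir, and J. Q. Quach, arXiv:2607.15319.

[9] E. V. Tkalya, arXiv:2607.00607.

[10] U. Boscain, G. Charlot, J.-P. Gauthier, S. Guérin, and H.-R. Jauslin, J. Math. Phys. **43**, 2107 (2002).

[11] H. Yuan, C. P. Koch, P. Salamon, and D. J. Tannor, Phys. Rev. A **85**, 033417 (2012).

[12] D. Stefanatos and E. Paspalakis, arXiv:2212.13212.

[13] S. S. Gupta and B. S. Meyer, Phys. Rev. C **64**, 025805 (2001).

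[14] G. W. Misch, S. K. Ghorui, P. Banerjee, Y. Sun, and M. R. Mumpower, arXiv:2010.15238.

[15] R. Hamazaki, PRX Quantum **3**, 020319 (2022).

[16] T. Van Vu and K. Saito, Phys. Rev. Lett. **130**, 010402 (2023).

[17] O. Regev and L. Schiff, in *Proceedings of ICALP 2008* (Springer, 2008), p. 773.

[18] A. E. Allahverdyan, R. Balian, and T. M. Nieuwenhuizen, Europhys. Lett. **67**, 565 (2004).

[19] M. H. Levitt and R. Freeman, J. Magn. Reson. **33**, 473 (1979).

[20] T. J. Yoder, G. H. Low, and I. L. Chuang, Phys. Rev. Lett. **113**, 210501 (2014).

[21] C. W. Gardiner and M. J. Collett, Phys. Rev. A **31**, 3761 (1985).

[22] H. M. Wiseman and G. J. Milburn, *Quantum Measurement and Control* (Cambridge University Press, 2010).

[23] J. Blachot, Nucl. Data Sheets **111**, 1471 (2010).

[24] S. K. Basu and E. A. McCutchan, Nucl. Data Sheets **165**, 1 (2020).
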